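\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\Delta}
\newcommand{\sg}{\sigma}
\newcommand{\tq}{\theta}
\newcommand{\pt}{\partial}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\title{Conformal block expansion of Painlev\'e $\tau$ functions\\ from Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gamayun--Iorgov--Lisovyy formula writes the Painlev\'e VI $\tau$ function as a Fourier series of Virasoro conformal blocks with $c=1$. We give a short proof of this formula and of its Painlev\'e $\mathrm{III}'_3$ limit.

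On a Zariski dense set of parameters the series terminates and equals a Hankel determinant. For this determinant the Painlev\'e equation expresses the fact that three polynomials lie in a two-dimensional space. The general case follows because the coefficients of the series are rational in the parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

The Painlev\'e transcendents are conveniently described by their $\tau$ functions. Fix $\vec\tq=(\tq_0,\tq_t,\tq_1,\tq_\infty)\in\C^4$ and put $\D_\nu=\tq_\nu^2$, $\eta=\D_\infty-\D_0-\D_t-\D_1$. A function $\tau(t)$ is a Painlev\'e VI $\tau$ function if $\zeta=t(t-1)\tau'/\tau$ satisfies
\begin{equation}\label{eq:P6}
\bigl(t(t-1)\zeta''\bigr)^2=-2\det
\begin{pmatrix}
2\D_0 & t\zeta'-\zeta & \zeta'-\eta\\
t\zeta'-\zeta & 2\D_t & (t-1)\zeta'-\zeta\\
\zeta'-\eta & (t-1)\zeta'-\zeta & 2\D_1
\end{pmatrix}.
\end{equation}
For Painlev\'e $\mathrm{III}'_3$ one takes $\zeta=t\tau'/\tau$, and the equation is
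\begin{equation}\label{eq:P3}
(t\zeta'')^2=4(\zeta')^2(\zeta-t\zeta')-4\zeta'.
\end{equation}

Gamayun, Iorgov and Lisovyy \cite{GIL12,GIL13} conjectured explicit two-parameter families of solutions. Let $\F$ and $\F^{III}$ be the four-point and the irregular conformal blocks with $c=1$ (see Subsection~\ref{ssec:chain}), let $\G$ be the Barnes function, and put
\[
C(\sg)=\frac{\prod_{\epsilon,\epsilon'=\pm1}\G(1+\tq_t+\epsilon\tq_0+\epsilon'\sg)\,\G(1+\tq_1+\epsilon\tq_\infty+\epsilon'\sg)}{\G(1+2\sg)\G(1-2\sg)},\qquad
C^{III}(\sg)=\frac1{\G(1+2\sg)\G(1-2\sg)}.
\]
Throughout the paper $2\sg\notin\Z$, so that the blocks are defined, and $s\in\C\setminus\{0\}$.

\begin{thm}\label{thm:6}
For every $\vec\tq\in\C^4$ the series
\begin{equation}\label{eq:tau6}
\tilde\tau(t)=t^{\D_0+\D_t}\tau(t)=\sum_{n\in\Z}s^n\,C(\sg+n)\,\F\bigl(\vec\D,(\sg+n)^2|t\bigr),
\end{equation}
unless it vanishes identically, defines a Painlev\'e VI $\tau$ function. It satisfies both \eqref{eq:P6} and the bilinear equation \eqref{eq:bil6}.
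\end{thm}

\begin{thm}\label{thm:3}
The series
\begin{equation}\label{eq:tau3}
\tau(t)=\sum_{n\in\Z}s^n\,C^{III}(\sg+n)\,\F^{III}\bigl((\sg+n)^2|t\bigr)
\end{equation}
is a Painlev\'e $\mathrm{III}'_3$ $\tau$ function. It satisfies both \eqref{eq:P3} and the bilinear equation \eqref{eq:bil3}.
\end{thm}

These are Theorems 4.1 and 1.1 of Bershtein and Shchechkin \cite{BS}. As there, we prove them as identities of formal series. We then check that the series converge for small $t$.

The idea is as follows. After a rescaling of $s$, each coefficient of equation \eqref{eq:P6} is a rational function of $(\vec\tq,\sg)$. So it is enough to treat the Zariski dense set
\begin{equation}\label{eq:locus}
\sg=\tq_0+\tq_t+M_1=-\tq_1-\tq_\infty-M_2,\qquad M_1,M_2\in\Z_{>0}.
\end{equation}
On this set the sum over $n$ is finite. Its terms are Dotsenko--Fateev integrals, and they add up to a Hankel determinant of size $M_1+M_2$. Equation \eqref{eq:P6} for this determinant is a matter of linear algebra.

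Several proofs of the formula are known. The proof in \cite{BS} uses the embedding of two Virasoro algebras into the sum of the super Virasoro and fermion algebras, and requires the computation of blow-up factors. Iorgov, Lisovyy and Teschner \cite{ILT} solve the Riemann--Hilbert problem by means of the monodromy of blocks with degenerate fields; see \cite{GM} for a fermionic version. Gavrylenko and Lisovyy \cite{GL} expand a Fredholm determinant into Nekrasov sums (see also \cite{CGL}), which are conformal blocks by the AGT relation \cite{AFLT}. There are also derivations from blow-up relations with surface defects \cite{N,JN} and from the coset construction \cite{BFT}. We use none of these tools. Apart from the definitions and the free boson, the results we quote are the Kac determinant formula, the Selberg integral and the Andr\'eief identity.

The closest earlier work is that of Mironov and Morozov \cite{MM}, continued in \cite{MMMZ}. They observed that on the set \eqref{eq:locus} the Fourier sum is a Hankel determinant, so Proposition~\ref{pr:sum} below is theirs. They also noted that the blocks continue analytically in $M_1,M_2$. In \cite{MM} the Painlev\'e equation for the determinant is checked by computer to the first orders, and the generic case is referred to the existing proofs. Continuation from integer numbers of screening charges is a familiar device, used for example in \cite{AFLT,HJ}. It is also well known that such Hankel determinants are Painlev\'e VI $\tau$ functions \cite{Mag,FW,DZ}. What we add is the assembly of these facts into a complete proof for all parameters, together with a direct derivation of \eqref{eq:P6} for the determinant. This derivation needs no linear system and no ladder operators. Its formulae for the derivatives of $\log\tau$ are of the same type as the determinantal formulae of \cite{BE}.

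The plan of the paper is the following. Section~\ref{sec:blocks} contains the facts on conformal blocks that we need. In Section~\ref{sec:Hankel} we expand the Hankel determinant in conformal blocks and derive its differential equation. The theorems are proved in Section~\ref{sec:tau}. Subsection~\ref{ssec:conv}, on convergence, is not used in their proofs. Section~\ref{sec:concl} contains some comments.

\section{Conformal blocks}\label{sec:blocks}

\subsection{Chain vectors}\label{ssec:chain}

Consider the Virasoro Verma module with $c=1$ and highest weight $\D=\sg^2$. It carries the symmetric bilinear form with $L_k^+=L_{-k}$ and $\la\D|\D\ra=1$. By the Kac determinant formula \cite{KR}, the determinant of this form at any level vanishes only at points $\D=m^2/4$, $m\in\Z$. So for $2\sg\notin\Z$ the form is nondegenerate and the module is irreducible.

The chain vectors $|N\ra_{t0}$, of level $N\geq0$, are defined by $|0\ra_{t0}=|\D\ra$ and
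\begin{equation}\label{eq:chain}
L_k|N\ra_{t0}=(k\D_t-\D_0+\D+N-k)\,|N-k\ra_{t0},\qquad k>0,
\end{equation}
where vectors of negative level are zero. The vectors $|N\ra_{1\infty}$ are defined in the same way, with $(\D_1,\D_\infty)$ in place of $(\D_t,\D_0)$. The four-point block is
\[
\F(\vec\D,\sg^2|t)=t^{\sg^2}\sum_{N\ge0}B_N(\sg)\,t^N,\qquad B_N(\sg)={}_{1\infty}\la N|N\ra_{t0}.
\]
Relations \eqref{eq:chain} give the scalar products of $|N\ra_{t0}$ with the monomial basis as polynomials in the weights. Hence they determine $|N\ra_{t0}$, and $B_N(\sg)$ belongs to the ring
\[
\mathcal A=\C[\vec\tq,\sg]\bigl[(2\sg-m)^{-1}:m\in\Z\bigr].
\]

The irregular block is $\F^{III}(\sg^2|t)=t^{\sg^2}\sum_N B^{III}_N(\sg)t^N$ with $B^{III}_N=\la N|N\ra$. Here $|0\ra=|\D\ra$, $L_1|N\ra=|N-1\ra$, and $L_k|N\ra=0$ for $k>1$. Dividing \eqref{eq:chain} by $(-\D_0)^N$, we see that
\begin{equation}\label{eq:Blim}
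\Lambda^{-4N}B_N\to B_N^{III}\qquad\text{for } \tq_t=\tq_1=0,\quad \tq_0=\tq_\infty=\Lambda\to\infty.
\end{equation}

\subsection{Structure constants}

Put
\[
r(\sg;\tq,\tq')=\frac{\bigl(\sg^2-(\tq+\tq')^2\bigr)\bigl(\sg^2-(\tq-\tq')^2\bigr)}{4\sg^2(4\sg^2-1)},\qquad
R(\sg)=r(\sg;\tq_0,\tq_t)\,r(\sg;\tq_\infty,\tq_1).
\]
From $\G(z+1)=\Gamma(z)\G(z)$ we get
\[
\frac{\G(z+1)\G(z-1)}{\G(z)^2}=z-1,\qquad \frac{\G(z+2)\G(z-2)}{\G(z)^2}=z(z-1)^2(z-2).
\]
Therefore the sequence $b_n=C(\sg+n)$ satisfies
\begin{equation}\label{eq:rec}
b_{n+1}b_{n-1}=R(\sg+n)\,b_n^2.
\end{equation}
The same recursion is satisfied by the following elements of $\mathcal A$, for which $c_0=c_1=1$:
\begin{equation}\label{eq:cn}
c_n=\prod_{j=1}^{n-1}R(\sg+j)^{n-j},\qquad c_{-n}=\prod_{j=0}^{n-1}R(\sg-j)^{n-j},\qquad n\ge0.
\end{equation}
Suppose that nonzero numbers $b_n$ are given on an interval of integers containing $0$ and $1$, and satisfy \eqref{eq:rec} at its interior points. Then by induction
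\begin{equation}\label{eq:bn}
b_n=b_0\,(b_1/b_0)^n\,c_n\qquad\text{on this interval.}
\end{equation}
All this applies to $C^{III}$ as well, with $R^{III}(\sg)=\bigl(4\sg^2(4\sg^2-1)\bigr)^{-2}$ in place of $R$.

\subsection{Free field realization}

For $\alpha,\beta\notin\Z$ and $\phi$ holomorphic near $[0,1]$, the integral $\int_0^1y^\alpha(1-y)^\beta\phi(y)\,dy$ is understood by analytic continuation in $\alpha,\beta$. Equivalently, it is the integral over the Pochhammer contour divided by $(1-e^{2\pi i\alpha})(1-e^{2\pi i\beta})$. Integrals over other intervals are reduced to this one by a fractional linear map, and multiple integrals are iterated ones. The contour is compact and avoids the singular points. So we may differentiate under the integral sign, and total derivatives integrate to zero.

Selberg's formula \cite[Theorem 8.1.1]{AAR}, continued in $\tq,\tq'$, reads
\[
S_\ell(\tq,\tq'):=\frac1{\ell!}\int_{[0,1]^\ell}\prod_{i<j}(y_i-y_j)^2\prod_iy_i^{2\tq}(1-y_i)^{2\tq'}dy_i
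=\prod_{j=0}^{\ell-1}\frac{j!\,\Gamma(2\tq+j+1)\Gamma(2\tq'+j+1)}{\Gamma(2\tq+2\tq'+\ell+j+1)}.
\]
Assume that $2\tq,2\tq',2\tq+2\tq'\notin\Z$. Then $S_\ell\ne0$, and for $\ell\geq1$, $P=\tq+\tq'+\ell$ we have
\begin{equation}\label{eq:Srec}
\frac{S_{\ell+1}S_{\ell-1}}{S_\ell^2}=\frac{\ell(\ell+2\tq)(\ell+2\tq')(\ell+2\tq+2\tq')}{4P^2(4P^2-1)}=r(P;\tq,\tq').
\end{equation}

Let $\mathsf F_P$ be the Fock module over the algebra $[J_k,J_l]=\frac k2\delta_{k+l,0}$, generated by a vector $|P\ra$ with $J_0|P\ra=P|P\ra$ and $J_k|P\ra=0$ for $k>0$. The operators $L_k=\sum_l{:}J_lJ_{k-l}{:}$ define a Virasoro action with $c=1$ and highest weight $P^2$. For $2P\notin\Z$ the Verma module is irreducible and has the same character as $\mathsf F_P$, so we identify the two.

For $\ell\geq0$, $P=\tq+\tq'+\ell$ and $q_k=\tq'z^k+\sum_{i=1}^\ell x_i^k$ put
\[
\Phi=z^{2\tq\tq'}\prod_ix_i^{2\tq}(z-x_i)^{2\tq'}\prod_{i<j}(x_i-x_j)^2\,\exp\Bigl(2\sum_{k>0}\frac{q_k}kJ_{-k}\Bigr)|P\ra,\qquad
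W_\ell(\tq,\tq'|z)=\frac1{\ell!}\int_{[0,z]^\ell}\Phi\,dx,
\]
where the integral is taken level by level. The next lemma is the Dotsenko--Fateev construction \cite{DF,MMS}.

\begin{Lemma}\label{le:DF}
Let $|N\ra$ be the chain vectors \eqref{eq:chain} for $(\D_0,\D_t,\D)=(\tq^2,\tq'^2,P^2)$. Then
\[
W_\ell(\tq,\tq'|z)=S_\ell(\tq,\tq')\,z^{P^2-\tq^2-\tq'^2}\sum_{N\ge0}z^N|N\ra.
\]
\end{Lemma}

\begin{proof}
Denote the points $0,z,x_1,\dots,x_\ell$ by $z_j$, and give them the charges $e_j=\tq,\tq',1,\dots,1$. Up to a constant, the scalar factor in $\Phi$ is $\prod_{i<j}(z_j-z_i)^{2e_ie_j}$, and $J_l\Phi=\sum_je_jz_j^l\,\Phi$ for $l\ge0$. For $k>0$ write $L_k=\sum_{l=0}^kJ_lJ_{k-l}+2\sum_{l>0}J_{-l}J_{k+l}$. The first sum multiplies $\Phi$ by
\[
\sum_j(k+1)e_j^2z_j^k+\sum_{i<j}2e_ie_j\frac{z_j^{k+1}-z_i^{k+1}}{z_j-z_i}.
\]
The second sum acts as $\sum_jz_j^{k+1}\pt_{z_j}$ applied to the exponential alone. Hence
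\[
L_k\Phi=\bigl(z^{k+1}\pt_z+(k+1)\tq'^2z^k\bigr)\Phi+\sum_i\pt_{x_i}\bigl(x_i^{k+1}\Phi\bigr).
\]
The last sum integrates to zero. The substitution $x_i=zy_i$ shows that the level $N$ component of $W_\ell$ is $z^{P^2-\tq^2-\tq'^2+N}w_N$, where $w_N$ does not depend on $z$ and $w_0=S_\ell|P\ra$. Comparing powers of $z$, we obtain \eqref{eq:chain} for the vectors $w_N$.
\end{proof}

\section{Hankel determinants}\label{sec:Hankel}

In this section $2\tq_\nu\notin\Z$ for all four $\nu$, and $\tq_0+\tq_t+\tq_1+\tq_\infty=-M$ for a positive integer $M$. Take real numbers $a_0<a_t<a_1$ and $\kappa\in\C$. For a rational function $f$ with poles only at $a_0,a_t,a_1,\infty$ put
\[
\la f\ra=\Bigl(\kappa\int_{a_0}^{a_t}+\int_{a_1}^\infty\Bigr)f(x)\prod_{\nu=0,t,1}|x-a_\nu|^{2\tq_\nu}\,dx.
\]
The exponent at infinity is $2\tq_\infty$ modulo $\Z$, so both integrals are defined. Let
\[
Z(a_0,a_t,a_1)=\det\bigl(\la x^{i+j}\ra\bigr)_{i,j=0}^{M-1},\qquad
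\tau_M(t)=t^{2\tq_0\tq_t}(1-t)^{2\tq_t\tq_1}Z(0,t,1).
\]

\subsection{Decomposition into conformal blocks}

\begin{prop}\label{pr:sum}
Assume \eqref{eq:locus}, so that $M=M_1+M_2$. Then for small $t>0$
\[
t^{\D_0+\D_t}\tau_M(t)=\sum_{n=-M_1}^{M_2}\kappa^{M_1+n}\,b_n\,\F\bigl(\vec\D,(\sg+n)^2|t\bigr),\qquad
b_n=S_{M_1+n}(\tq_0,\tq_t)\,S_{M_2-n}(\tq_\infty,\tq_1),
\]
and the blocks in this sum converge near $t=0$.
\end{prop}

\begin{proof}
The Andr\'eief identity states that $\det\bigl(\int x^{i+j}d\mu\bigr)=\frac1{M!}\int\prod_{i<j}(x_i-x_j)^2\prod_i d\mu(x_i)$. Apply it to $Z(0,t,1)$, and collect the terms with $\ell$ variables on $[0,t]$ and $\ell'=M-\ell$ variables on $[1,\infty)$. Write the latter variables as $1/y_j$. The total power of $y_j$ is $-2(\tq_0+\tq_t+\tq_1+M)=2\tq_\infty$. So the coefficient of $\kappa^\ell$ in $\tau_M$ is
\begin{equation}\label{eq:I}
\frac{t^{2\tq_0\tq_t}}{\ell!\,\ell'!}\int_{[0,t]^\ell}\!dx\int_{[0,1]^{\ell'}}\!dy\;
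\prod_ix_i^{2\tq_0}(t-x_i)^{2\tq_t}\prod_{i<j}(x_i-x_j)^2\prod_jy_j^{2\tq_\infty}(1-y_j)^{2\tq_1}\prod_{i<j}(y_i-y_j)^2\cdot E,
\end{equation}
where
\[
E=(1-t)^{2\tq_t\tq_1}\prod_i(1-x_i)^{2\tq_1}\prod_j(1-ty_j)^{2\tq_t}\prod_{i,j}(1-x_iy_j)^2=\exp\Bigl(-2\sum_{k>0}\frac{q_kq'_k}k\Bigr)
\]
with $q_k=\tq_tt^k+\sum_ix_i^k$ and $q_k'=\tq_1+\sum_jy_j^k$. After the substitution $x_i=t\xi_i$, the expansion of $E$ in $t$ converges uniformly on the contours for small $|t|$.

Put $\ell=M_1+n$ and $P=\sg+n$. Then $\tq_0+\tq_t+\ell=P$ and $\tq_\infty+\tq_1+\ell'=-P$. Pair $\mathsf F_{-P}$ with $\mathsf F_P$ by the rules $J_k^+=-J_{-k}$ and $\la-P|P\ra=1$. These rules imply $L_k^+=L_{-k}$, so this pairing is the form on the Verma module of weight $P^2$. The pairing of $\exp(2\sum q'_kJ_{-k}/k)|{-P}\ra$ with $\exp(2\sum q_kJ_{-k}/k)|P\ra$ equals $E$. Thus \eqref{eq:I} is the pairing of $W_{\ell'}(\tq_\infty,\tq_1|1)$ with $W_\ell(\tq_0,\tq_t|t)$. By Lemma~\ref{le:DF} it equals $b_n\,t^{-\D_0-\D_t}\F(\vec\D,P^2|t)$.
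\end{proof}

\subsection{Differential equation}

\begin{prop}\label{pr:ode}
The function $\zeta=t(t-1)\tau_M'/\tau_M$ satisfies \eqref{eq:P6} at every point $t\in(0,1)$ where $\tau_M(t)\neq0$.
\end{prop}

\begin{proof}
The indices $\lambda,\mu,\nu$ run over $0,t,1$, and $\pt_\nu=\pt/\pt a_\nu$. For $f$ independent of $a_\nu$ we have $\pt_\nu\la f\ra=-2\tq_\nu\la f/(x-a_\nu)\ra$.

\medskip\noindent\textbf{Step 1. Three polynomials.}
Let $\mathcal P$ be the space of polynomials of degree less than $M$. Since $Z\ne0$, the form $\la fg\ra$ is nondegenerate on $\mathcal P$. Let $\Pi$ be the orthogonal projection onto $\mathcal P$, and put
\[
p_\mu=\Pi\frac1{x-a_\mu},\qquad \varphi_\mu=\frac1{x-a_\mu}-p_\mu,\qquad m_\mu=(x-a_\mu)\varphi_\mu,\qquad m_{\mu\nu}=m_\mu(a_\nu).
\]
Then $\varphi_\mu$ is orthogonal to $\mathcal P$, $m_\mu$ is a polynomial of degree at most $M$, and $m_{\mu\mu}=1$. If $\deg f\le M-2$, then $\la m_\mu f\ra=\la\varphi_\mu\cdot(x-a_\mu)f\ra=0$. These are $M-1$ independent conditions on a space of dimension $M+1$. So $m_0,m_t,m_1$ lie in a two-dimensional space, and
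\begin{equation}\label{eq:det0}
\det(m_{\mu\nu})=0.
\end{equation}

\medskip\noindent\textbf{Step 2. Derivatives.}
By Jacobi's formula, $\pt_\mu\log Z$ is $-2\tq_\mu$ times the trace on $\mathcal P$ of the operator
\[
f\mapsto\Pi\frac f{x-a_\mu}=\frac{f-f(a_\mu)}{x-a_\mu}+f(a_\mu)\,p_\mu.
\]
The first summand lowers the degree and has trace zero. Hence
\begin{equation}\label{eq:dZ}
\pt_\mu\log Z=-2\tq_\mu\,p_\mu(a_\mu).
\end{equation}
Let $\lambda\ne\mu$. Then $\pt_\lambda\varphi_\mu=-\pt_\lambda p_\mu\in\mathcal P$. Differentiating $\la\varphi_\mu f\ra=0$, $f\in\mathcal P$, we get $\pt_\lambda\varphi_\mu=2\tq_\lambda\Pi\bigl(\varphi_\mu/(x-a_\lambda)\bigr)$. To compute the projection, subtract the multiples of $\varphi_\mu$ and $\varphi_\lambda$ that cancel the two poles; what remains lies in $\mathcal P$. This gives
\begin{equation}\label{eq:dphi}
\pt_\lambda\varphi_\mu=2\tq_\lambda\Bigl(\frac{\varphi_\mu}{x-a_\lambda}-\frac{\varphi_\mu}{a_\mu-a_\lambda}-\varphi_\mu(a_\lambda)\varphi_\lambda\Bigr)
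=2\tq_\lambda\,\frac{m_\mu(x)-m_{\mu\lambda}m_\lambda(x)}{(x-a_\lambda)(a_\lambda-a_\mu)}.
\end{equation}
Put $F=\log Z+\sum_{\mu<\nu}2\tq_\mu\tq_\nu\log(a_\nu-a_\mu)$ and
\[
g_{\mu\nu}=2\tq_\mu\tq_\nu\,(2m_{\mu\nu}m_{\nu\mu}-1),\qquad\text{in particular}\quad g_{\mu\mu}=2\D_\mu.
\]
Formula \eqref{eq:dZ} and formula \eqref{eq:dphi} at $x=a_\mu$ give
\begin{equation}\label{eq:ddF}
(a_\lambda-a_\mu)^2\,\pt_\lambda\pt_\mu F=g_{\lambda\mu},\qquad\lambda\ne\mu.
\end{equation}

\medskip\noindent\textbf{Step 3. Reduction to one variable.}
The determinant $Z$ is translation invariant and homogeneous of degree $M^2+2M(\tq_0+\tq_t+\tq_1)$. So $e^F$ is homogeneous of degree $\eta$, and
\[
F=\eta\log(a_1-a_0)+\log\tau_M\Bigl(\frac{a_t-a_0}{a_1-a_0}\Bigr).
\]
At $(a_0,a_t,a_1)=(0,t,1)$ we find
\[
\pt_0\pt_tF=\Bigl(\frac\zeta t\Bigr)',\qquad \pt_1\pt_tF=-\Bigl(\frac\zeta{t-1}\Bigr)',\qquad \pt_0\pt_1F=\eta-\zeta'.
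\]
So \eqref{eq:ddF} becomes
\[
g_{0t}=t\zeta'-\zeta,\qquad -g_{t1}=(t-1)\zeta'-\zeta,\qquad -g_{01}=\zeta'-\eta.
\]
Changing the signs of the last row and column, we see that the right side of \eqref{eq:P6} is $-2\det(g_{\mu\nu})$.

Next take $\lambda=t$ in \eqref{eq:dphi}, with $(\mu,x)=(0,a_1)$ and with $(\mu,x)=(1,a_0)$:
\[
\pt_tm_{01}=\frac{2\tq_t(m_{01}-m_{0t}m_{t1})}{t(1-t)},\qquad
\pt_tm_{10}=-\frac{2\tq_t(m_{10}-m_{1t}m_{t0})}{t(1-t)}.
\]
Since $\zeta''=-\pt_tg_{01}$, it follows that
\[
t(t-1)\zeta''=8\tq_0\tq_t\tq_1\,(U-V),\qquad U=m_{01}m_{1t}m_{t0},\quad V=m_{0t}m_{t1}m_{10}.
\]

\medskip\noindent\textbf{Step 4. Conclusion.}
Put $\alpha=m_{0t}m_{t0}$, $\beta=m_{t1}m_{1t}$, $\gamma=m_{01}m_{10}$. Then $UV=\alpha\beta\gamma$, and \eqref{eq:det0} says that $U+V=\alpha+\beta+\gamma-1$. Therefore
\[
\det\begin{pmatrix}1&2\alpha-1&2\gamma-1\\2\alpha-1&1&2\beta-1\\2\gamma-1&2\beta-1&1\end{pmatrix}
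=16\alpha\beta\gamma-4(\alpha+\beta+\gamma-1)^2=-4(U-V)^2.
\]
Hence $-2\det(g_{\mu\nu})=64\,\tq_0^2\tq_t^2\tq_1^2\,(U-V)^2=\bigl(t(t-1)\zeta''\bigr)^2$.
\end{proof}

\section{Painlev\'e $\tau$ functions}\label{sec:tau}

\subsection{Bilinear equations and formal series}

Let $\delta=t\frac d{dt}$. Put $h=\delta\log\tilde\tau$ in the Painlev\'e VI case, so that $\zeta=(t-1)(h-\D_0-\D_t)$. In the Painlev\'e $\mathrm{III}'_3$ case put $h=\delta\log\tau=\zeta$. Differentiating \eqref{eq:P6} and \eqref{eq:P3} and dividing by $\zeta''$, one obtains respectively
\begin{gather}
(1-t)^3\bigl(\delta^3h+6(\delta h)^2\bigr)-2(1-t)^2(1+t)\bigl(\delta^2h+2h\,\delta h\bigr)+(1-t)(1+t^2)\,\delta h=2tK,\label{eq:bil6}\\
\delta^3h+6(\delta h)^2-2\bigl(\delta^2h+2h\,\delta h\bigr)+\delta h=-2t,\label{eq:bil3}
\end{gather}
where
\begin{multline*}
K=2(1-t)\bigl(\D_t+\D_1-(1-t)(\D_0+\D_\infty)\bigr)\delta h-(1-t)h^2\\
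+\bigl((1-t)(\D_0+\D_\infty)-(1+t)(\D_t+\D_1)\bigr)h+(\D_0-\D_t)(\D_1-\D_\infty)+t(\D_0+\D_t)(\D_1+\D_\infty).
\end{multline*}
The Hirota derivatives with respect to $\log t$ satisfy $D^2(f,f)=2f^2\delta h$ and $D^4(f,f)=2f^2\bigl(\delta^3h+6(\delta h)^2\bigr)$, where $h=\delta\log f$. So after multiplication by the square of the $\tau$ function, \eqref{eq:bil6} and \eqref{eq:bil3} are the bilinear equations $D^{VI}(\tilde\tau,\tilde\tau)=0$ and $D^{III}(\tau,\tau)=0$ of \cite[Subsection 4.1]{BS}.

Put $u=st^{2\sg}$. The series \eqref{eq:tau6} is $t^{\sg^2}T(u,t)$, where
\[
T(u,t)=\sum_{n\in\Z}\sum_{N\ge0}C(\sg+n)B_N(\sg+n)\,u^nt^{n^2+N}\in\C[u^{\pm1}][[t]].
\]
We treat $u$ and $t$ as independent variables, with $\delta=t\pt_t+2\sg u\pt_u$. Once denominators are cleared, each of our equations is a homogeneous differential polynomial in $\tau$, and each of its coefficients is a finite sum. The theorems assert that these sums vanish.

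Replacing $C(\sg+n)$ by $c_n$ from \eqref{eq:cn}, we define
\[
\widehat T(u,t)=\sum_{n\in\Z}\sum_{N\ge0}c_nB_N(\sg+n)\,u^nt^{n^2+N}\in1+t\,\mathcal A[u^{\pm1}][[t]].
\]
The series $T^{III}$ and $\widehat T^{III}$ are defined in the same way from $C^{III}$, $R^{III}$ and $B^{III}_N$.

\subsection{Proof of the Painlev\'e VI formula}

\begin{proof}[Proof of Theorem~\ref{thm:6}]
Substitute $h=\sg^2+\delta\widehat T/\widehat T$ into \eqref{eq:P6}, and let $\mathcal E\in\mathcal A[u^{\pm1}]((t))$ be the difference of the two sides. We first show that $\mathcal E=0$.

\medskip\noindent\textbf{Step 1. Special parameters.}
Assume \eqref{eq:locus} and $2\tq_\nu\notin\Z$ for all $\nu$. Then $R(\sg-M_1)=R(\sg+M_2)=0$, so by \eqref{eq:cn} we have $c_n=0$ unless $-M_1\le n\le M_2$. On this interval the numbers $b_n$ of Proposition~\ref{pr:sum} are nonzero, and by \eqref{eq:Srec} they satisfy \eqref{eq:rec}. Using \eqref{eq:bn}, we rewrite that proposition as
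\[
t^{\D_0+\D_t}\tau_M(t)=\kappa^{M_1}b_0\,t^{\sg^2}\,\widehat T\Bigl(\kappa\frac{b_1}{b_0}t^{2\sg},\,t\Bigr).
\]
Here $\widehat T$ is a Laurent polynomial in $u$ with coefficients holomorphic near $t=0$, and $\widehat T(u,0)=1$. So for some $\varepsilon>0$ the series $\mathcal E$ is a holomorphic function on the domain $\frac12<|u|<2$, $0<|t|<\varepsilon$, on which $\widehat T\neq0$. Every point of this domain with $t>0$ has the form $(\kappa\frac{b_1}{b_0}t^{2\sg},t)$ for some $\kappa\neq0$. By Proposition~\ref{pr:ode}, $\mathcal E$ vanishes at such points. Hence $\mathcal E=0$ for these parameters.

\medskip\noindent\textbf{Step 2. Interpolation.}
Formulae \eqref{eq:locus} make $(\tq_0,\tq_t,\tq_1,M_1,M_2)$ linear coordinates on the space $\C^5$ of all $(\vec\tq,\sg)$. The numerator of any coefficient of $\mathcal E$ is a polynomial in these coordinates. For any positive integers $M_1,M_2$ it vanishes on a dense set of $(\tq_0,\tq_t,\tq_1)$, by Step 1. So it is the zero polynomial, and $\mathcal E=0$.

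\medskip\noindent\textbf{Step 3. Return to $C(\sg+n)$.}
Fix $\sg$. For a dense set of $\vec\tq$ all the numbers $C(\sg+n)$ are nonzero. Then \eqref{eq:bn} gives $T(u,t)=C(\sg)\widehat T(\rho u,t)$ with $\rho=C(\sg+1)/C(\sg)$. Rescaling of $u$ commutes with $\delta$, so \eqref{eq:tau6} satisfies \eqref{eq:P6}. The coefficient of $ut^{-1}$ in $\zeta''$ is $-2\sg(1+2\sg)^2\rho\ne0$, and the ring $\C[u^{\pm1}]((t))$ has no zero divisors. So we may divide by $\zeta''$, and \eqref{eq:bil6} holds too. With denominators cleared, the coefficients of both equations are continuous in $\vec\tq$. Therefore they vanish for all $\vec\tq$.
\end{proof}

\subsection{Proof of the Painlev\'e $\mathrm{III}'_3$ formula}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Put $\tq_t=\tq_1=0$ and $\tq_0=\tq_\infty=\Lambda$. Then $R(\sg)=(\sg^2-\Lambda^2)^4R^{III}(\sg)$, so $\Lambda^{-4n(n-1)}c_n\to c_n^{III}$ as $\Lambda\to\infty$. Together with \eqref{eq:Blim} this gives the coefficientwise limit
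\[
\widehat T(\Lambda^4u,\Lambda^{-4}t)\to\widehat T^{III}(u,t).
\]
Let $Y=t\zeta'-\zeta+\Lambda^2=h-(1-t)\delta h$. For these parameters the identity $\mathcal E=0$, multiplied by $t^2/(1-t)^2$, reads
\[
(\delta Y)^2=4\,\delta h\,\bigl((1-t)^2\,Y\delta h-t(Y-\Lambda^2)^2\bigr).
\]
Replace $(u,t)$ by $(\Lambda^4u,\Lambda^{-4}t)$, which does not change $\delta$, and let $\Lambda\to\infty$. For $h=\sg^2+\delta\widehat T^{III}/\widehat T^{III}$ we get
\[
(\delta^2h-\delta h)^2=4(\delta h)^2(h-\delta h)-4t\,\delta h.
\]
This is \eqref{eq:P3} multiplied by $t^2$. All the numbers $C^{III}(\sg+n)$ are nonzero. So, as in Step 3 above, we may pass from $\widehat T^{III}$ to $T^{III}$, and from \eqref{eq:P3} to \eqref{eq:bil3}.
\end{proof}

\subsection{Convergence}\label{ssec:conv}

Convergence results for these expansions are known, see \cite{J,Its,GL}. For completeness we deduce convergence from the equations by the method of majorants.

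\begin{prop}
For given $\vec\tq$ and $\sg$ there is $\varepsilon>0$ such that \eqref{eq:tau6} and \eqref{eq:tau3} converge absolutely and locally uniformly for all $s\ne0$ and $0<|t|<\varepsilon$, on any branch of $\log t$.
\end{prop}

\begin{proof}
We use the notation of the Painlev\'e VI case; the other case is the same. An integer shift of $\sg$ only multiplies the series by a power of $s$, so let $|\operatorname{Re}\sg|\le\frac12$. Then $1+2\sg x\neq0$ for $x\in[-1,1]$. Hence for $|n|\le k$ and $k\geq 1$ the eigenvalue $k+2n\sg$ of $\delta$ on $u^nt^k$ has modulus between two positive constant multiples of $k$.

Suppose that $C(\sg)\ne0$. Then $h=\sg^2+v$, where $v=\sum_{k\ge1}v_k(u)t^k$ contains only monomials $u^nt^k$ with $|n|\le k$. Both \eqref{eq:bil6} and \eqref{eq:bil3} can be written as
\[
\delta\bigl((\delta-1)^2-4\sg^2\bigr)v=4v\,\delta v-6(\delta v)^2+tQ,
\]
where $Q$ is a polynomial of degree at most two in $v,\delta v,\delta^2v$, with coefficients holomorphic for $|t|<1$. Let $\|v_k\|$ be the sum of the moduli of the coefficients of $v_k$. Put $y_k=k^2\|v_k\|$ and $y=\sum y_kt^k$. The series $v,\delta v,\delta^2v$ are majorized by a constant multiple of $y$. For large $k$ the eigenvalues of the operator on the left exceed $k^2$ in modulus. So there is a constant $A$ such that, for large $k$,
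\[
y_k\le\text{the coefficient of $t^k$ in }A\Bigl(y^2+\frac{t(1+y)^2}{1-2t}\Bigr).
\]
The right side is at least $A$, so after increasing $A$ this holds for all $k\geq1$. The right side involves only $y_j$ with $j<k$. By induction $y$ is majorized by the solution $w$ of $w=A\bigl(w^2+t(1+w)^2/(1-2t)\bigr)$ with $w(0)=0$, which is holomorphic by the implicit function theorem. It follows that $T=C(\sg)\exp(\delta^{-1}v)$ also has a convergent majorant. Thus for some $A'$ and $\varrho$
\begin{equation}\label{eq:bound}
|C(\sg+n)B_N(\sg+n)|\le A'\varrho^{\,n^2+N}\qquad\text{for all } n,N.
\end{equation}

The constants can be chosen uniformly for $\vec\tq$ in any compact set on which $C(\sg)\ne0$. The left side of \eqref{eq:bound} is entire in $\vec\tq$. Every $\vec\tq$ is the centre of a disc in a complex line whose boundary avoids the zeros of $C(\sg)$. So by the maximum principle a bound \eqref{eq:bound} holds for every $\vec\tq$. It gives convergence for $|t|<1/\varrho$ and all $u\neq0$.
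\end{proof}

\section{Concluding remarks}\label{sec:concl}

\begin{itemize}
\item The value $c=1$ enters through the exponent $2$ in the factor $\prod_{i<j}(x_i-x_j)^2$, which makes the sum over $n$ a determinant. The bilinear relations of \cite{BS} for general central charge do not follow from this argument.

\item As in \cite{BS}, the theorems describe a two-parameter family of $\tau$ functions, and we do not claim that it contains all of them. The expression of $\sg$ and $s$ through monodromy data is not needed here; it is given in \cite{J,ILT,GL}.

\item Steps 1 and 2 in the proof of Proposition~\ref{pr:ode} hold for any number of points $a_\nu$. It would be interesting to obtain the expansion of the Garnier $\tau$ function \cite{ILT,GL} by the same interpolation.
\end{itemize}

\end{document}
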